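\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}
\newenvironment{proofofclaim}
 {\begin{proof}\renewcommand{\qedsymbol}{$\diamondsuit$}}{\end{proof}}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cc}{\mathfrak c}
\newcommand{\pp}{\mathfrak p}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ch}{ch}
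\DeclareMathOperator{\grade}{grade}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent
{\LARGE\bf $T$-equivariant cohomology from the 1-stratum:\\[3pt]
arbitrary weights and the case of torsion}
\bigskip

{\small
\begin{quote}
\noindent{\em Abstract.}
Harada, Henriques and Holm computed the torus-equivariant cohomology of an
even cell complex from a graph, assuming that the weights of each cell are
pairwise relatively prime. We remove this hypothesis, along with the linearity
of the cells and the condition on the gluing maps. The integral equivariant
cohomology is the ring of leading terms of $K$-theory classes on the 1-stratum,
the union of the orbits of dimension at most one. We also determine exactly
which multiplicative cohomology theories satisfy the GKM theorem for all
weights. We then allow torsion, and show that the 1-stratum of every compact
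Hamiltonian $T$-manifold determines its equivariant cohomology ring with any
coefficients. If one assumes only that the odd integral cohomology of a finite
$T$-complex vanishes, then the 2-stratum determines the integral cohomology,
and the 1-stratum need not.
\end{quote}
}

\section{Introduction and Background}

Our goal is to compute the equivariant cohomology of a torus action from its
orbits of dimension at most one, with integer or arbitrary coefficients, and
with no restriction on the stabilizers. Two classes of spaces guide us: the
even cell complexes of Harada, Henriques and Holm \cite{HHH04}, which may be
infinite-dimensional, and compact Hamiltonian manifolds, whose cohomology may
have torsion. Even where the statements mention only ordinary cohomology, the
proofs go through $K$-theory and complex cobordism.

Let $T$ be a compact torus of rank $r$ acting on $X$. As in \cite{HHH04}, the
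union $X^{(k)}$ of the orbits of dimension at most $k$ is called the
$k$-stratum. Chang and Skjelbred \cite{CS} showed that if $X$ is a finite
complex and $H_T^*(X;\Q)$ is free over $H_T^*(pt;\Q)$, then restriction to the
fixed points identifies $H_T^*(X;\Q)$ with the image of $H_T^*(X^{(1)};\Q)$.
When the 1-stratum is a union of 2-spheres, it is recorded by a graph
$\Gamma$, with a vertex for each fixed point and an edge for each sphere,
labelled by its weight $\alpha_e$. The result then becomes the formula of
Goresky, Kottwitz and MacPherson \cite{GKM},
\begin{equation}\label{eq:GKM}
H_T^*(X;R)\cong\{(f_v)\ :\ \alpha_e\text{ divides }f_v-f_w
\text{ for each edge }e=(v,w)\},
\end{equation}
with $f_v\in H_T^*(pt;R)$ and $R=\Q$. The main theorem of \cite{HHH04}
(Theorem 3.4 there) establishes \eqref{eq:GKM} over a ring $R$ for complexes
with even cells, under three further hypotheses. The action on each cell is
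linear, the boundary of each coordinate disc is glued to a fixed point, and
the weights of each cell are pairwise relatively prime in $H_T^*(pt;R)$.

The last hypothesis cannot just be deleted. Let $T^2$ act on $S^4$ with weights
$px_1$ and $px_2$. Over $\Z$, the pair $(0,px_1x_2)$ satisfies the conditions
in \eqref{eq:GKM}, but a class that vanishes at one pole is a multiple of
$p^2x_1x_2$ at the other. Over $\F_p$, restriction to the poles is not even
injective.

Much has been done since. Franz and Puppe \cite{FP07,FP11} proved integral
Chang--Skjelbred lemmas under conditions on the stabilizers, which exclude
this example. In \cite{HHH05}, the theorem of \cite{HHH04} was extended to
other cohomology theories; for equivariant $K$-theory and cobordism it suffices
there that the weights of each cell be pairwise non-collinear. Bai and
Pomerleano \cite{BP} proved a GKM theorem in Morava $K$-theory for Hamiltonian
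manifolds. The closest result to ours is that of Zoller \cite{Z}. He shows that
the 1-stratum of a finite complex determines $H_T^*(X;\Z)$ if this module is
free and, in addition, the fixed set of the $n$-torsion subgroup $T[n]$ has
torsion-free cohomology for every $n$. His description is recursive, and he
gives an example in which the recursion fails without the second hypothesis.
For Hamiltonian manifolds, his theorem applies when $H^*(X;\Z)$ is
torsion-free.

We prove four results. The first is a closed formula over $\Z$
(Theorem~\ref{th:lead}). It holds for even cell complexes with arbitrary smooth
actions on the cells and arbitrary gluing maps, and for all finite complexes
whose integral equivariant cohomology is free, or just reflexive. When the
1-stratum is given by a graph, it reads
\begin{equation}\label{eq:lead}
H_T^{2d}(X;\Z)\cong\left\{(f_v)\ \left|\
\begin{array}{l}
\text{there are }F_v\in\Z[[x_1,\dots,x_r]]\text{ with }
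F_v=f_v+\text{higher terms},\\
\text{and }e^{\alpha_e}-1\text{ divides }F_v-F_w\text{ for each edge }e=(v,w)
\end{array}\right.\right\}.
\end{equation}
Here the $f_v$ are forms of degree $d$, and $e^\alpha=\prod(1+x_i)^{n_i}$ if
$\alpha=\sum n_ix_i$. In the example above, the series $(1+x_1)^p-1$ and
$(1+x_2)^p-1$ are relatively prime, and their product begins with the correct
class $p^2x_1x_2$.

The second result explains this. A multiplicative cohomology theory satisfies
the Chang--Skjelbred lemma for all even cell complexes if and only if it is
complex orientable and $[n](x_1),[n](x_2)$ is a regular sequence for every $n$.
Theorem~\ref{th:depth} gives the same kind of criterion for each initial
segment of the Atiyah--Bredon sequence.

The third result dispenses with freeness. For a prime power $q$, suppose that
the finite groups $H^*(X;\Z/q)$ and $H^*(X^T;\Z/q)$ have the same order. Then
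the 1-stratum determines the ring $H_T^*(X;\Z/q)$, by an explicit formula
(Theorem~\ref{th:torsion}). If this holds for all $q$, then the 1-stratum
determines $H_T^*(X;R)$ for every commutative ring $R$
(Corollary~\ref{co:allR}). The hypothesis is the direct analogue of the equality
of Betti sums that characterizes freeness over $\Q$. It follows from freeness
over $\Z$, and it holds for every compact Hamiltonian manifold.

Fourth, if we know only that $H^{\rm odd}(X;\Z)=0$, then the 2-stratum
determines $H_T^*(X;\Z)$ (Theorem~\ref{th:two}), while the 1-stratum may fail
to. We treat only Borel theories, and the two results on torsion are for finite
complexes. We do not claim that the hypothesis of the third result is necessary
for an individual space.

The paper is arranged as follows. Section~\ref{se:local} collects lemmas on
localization and module structure. Section~\ref{se:depth} classifies the
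cohomology theories, and Section~\ref{se:lead} proves the formula over $\Z$.
Spaces with torsion are treated in Section~\ref{se:torsion}. The examples of
Section~\ref{se:examples} show that several natural weakenings of our hypotheses
do not suffice.

\section{Localization and module structure}\label{se:local}

We begin with conventions. Our $T$-spaces are $T$-CW complexes, and a $T$-space
is {\em finite} if it has finitely many equivariant cells. Equivariant maps and
homotopies preserve the strata, so our results extend to equivariantly homotopy
equivalent spaces. Compact smooth $T$-manifolds are finite \cite{Il}.
Cohomology is integral unless coefficients are shown. We write $\Lambda$ for
the character lattice and $S=H_T^*(pt)=\operatorname{Sym}\Lambda$.

For a spectrum $E$, put $E_T^*(X)=E^*(X\times_TET)$ and
\[
\I_E(Z)=\operatorname{image}\big(E_T^*(Z)\to E_T^*(Z^T)\big).
\]
Ring spectra are homotopy commutative, except in Section~\ref{se:torsion}. If
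$E$ is complex oriented, each character $\alpha$ has an Euler class
$e(\alpha)$, and $e(n\alpha)=[n](e(\alpha))$, where $[n]$ is the $n$-series of
the formal group law. A basis $\chi_1,\dots,\chi_r$ of $\Lambda$ gives
\[
A_E:=E_T^*(pt)=E^*[[x_1,\dots,x_r]],\qquad x_i=e(\chi_i).
\]
Power series rings over graded rings are taken degree by degree. We write
$A=A_{MU}$ and $L=MU^*=\Z[a_1,a_2,\dots]$, where $\deg a_j=-2j$. If a character
$\alpha$ maps a closed subgroup $H$ onto the circle and $H'=H\cap\ker\alpha$,
we have the Gysin sequence
\[
\cdots\to E_H^{*-2}(X)\xrightarrow{\,e(\alpha)\,}E_H^*(X)\to E_{H'}^*(X)
\to E_H^{*-1}(X)\to\cdots .
\]
A sequence is {\em regular} on a module if each term acts injectively on the
quotient by the earlier terms.

A {\em basic ideal of codimension $m$ and order $n$} is an ideal
$(e(n\chi_1),\dots,e(n\chi_m))$, where $\chi_1,\dots,\chi_m$ is part of some
basis of $\Lambda$. The next two lemmas are the standard localization argument
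and a standard fact from homological algebra.

\begin{lemma}\label{le:ann}
Let $E$ be complex oriented, or an $MU$-module. Let $(Y,Z)$ be a finite pair with
$Y^{(m-1)}\subseteq Z$. Then $E_T^*(Y,Z)$ is annihilated by a product of basic
ideals of codimension $m$. The order of each factor can be taken to be
$|\pi_0(H)|$ for some stabilizer $H$ in $Y$.
\end{lemma}

\begin{proof}
If $Y$ is obtained from $Z$ by attaching one cell $T/H\times D^s$, then
$E_T^*(Y,Z)=E^{*-s}(BH)$. The characters that are trivial on the identity
component of $H$ form a direct summand of $\Lambda$ of rank $\dim T/H\ge m$. If
$\chi$ is one of them and $n=|\pi_0(H)|$, then $n\chi$ is trivial on $H$, so
$e(n\chi)$ vanishes on $BH$. The general case follows by induction on the number
of cells, using the exact sequence of a triple.
\end{proof}

\begin{lemma}\label{le:ext}
Let $N$ be annihilated by a product of basic ideals of codimension $m$.
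\begin{enumerate}
\item[\rm(a)] If the generators of each of these ideals form a regular sequence
on $P$, then $\Ext^i(N,P)=0$ for $i<m$.
\item[\rm(b)] If they form a regular sequence in $A_E$, and $M$ has projective
dimension at most $d$, then $\Ext^i(N,M)=0$ for $i<m-d$.
\end{enumerate}
\end{lemma}

\begin{proof}
By filtering $N$ we may assume that it is annihilated by a single regular
sequence $y_1,\dots,y_m$. Then $y_1$ acts as zero on $\Ext^*(N,P)$. Hence
$\Hom(N,P)=0$, and $\Ext^{i-1}(N,P/y_1P)\to\Ext^i(N,P)$ is surjective. Induction
on $m$ gives (a). Part (b) follows by applying (a) to a projective resolution.
\end{proof}

For a formal group law over $B$, let $\cc_n\subseteq B$ be the ideal generated by
the coefficients of $[n](x)$. The grade of the unit ideal is $\infty$.

\begin{lemma}\label{le:grade}
Let $B$ be an evenly graded Noetherian ring with a formal group law. The
sequence $[n](x_1),\dots,[n](x_k)$ is regular in $B[[x_1,\dots,x_k]]$ if and only
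if $\grade\cc_p\ge k$ for every prime $p$ dividing $n$.
\end{lemma}

\begin{proof}
Over a domain, a composite of non-zero series without constant term is
non-zero. So a prime ideal contains $\cc_n$ exactly when it contains some
$\cc_p$ with $p\mid n$, and our condition says that $\grade\cc_n\ge k$. The grade
of $\cc_n$ on a module $Q$ is the least $i$ with $\Ext_B^i(B/\cc_n,Q)\ne0$. It is
the same for $Q$ and for $Q[[x]]$, which is a product of shifted copies of $Q$.
The sequence lies in $\cc_nB[[x_1,\dots,x_k]]$, so the condition is necessary.

Conversely, put $B_0=B$ and $B_{i+1}=B_i[[x]]/([n](x))$. Suppose that $\cc_n$ has
grade at least $k-i\ge1$ on $B_i$. Over a Noetherian ring, a power series that
is a zero divisor is annihilated by a non-zero constant \cite{Fi}. Hence
$[n](x)$ is not a zero divisor in $B_i[[x]]$, and the grade on $B_{i+1}$ is at
least $k-i-1$. The result follows by induction.
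\end{proof}

The coefficient of $x^{p^h}$ in the $p$-series of $L$ is a unit multiple of
$a_{p^h-1}$, modulo $p$ and decomposables \cite[Appendix A2]{Ra}. So if $\J$ is
a finite set of positive integers, $R=\Z$ or $\Z/q$, and $R[a_j:j\in\J]$ is
regarded as a quotient of $L$, then
\begin{equation}\label{eq:window}
\grade\cc_p\ge k\ \text{ in }R[a_j:j\in\J]\quad
\text{whenever $\J$ contains $k$ numbers of the form }p^h-1.
\end{equation}

We now turn to module structure. The lifting argument below is in the spirit of
Conner and Smith \cite{CoS}.

\begin{lemma}\label{le:lift}
Let $Y$ be a finite $T$-space.
\begin{enumerate}
\item[\rm(a)] Suppose that $H_T^*(Y)$ has no $\Z$-torsion, or vanishes in odd
degrees. If it has a finite graded free resolution of length $d$ over $S$, then
$MU_T^*(Y)$ has one of length $d$ over $A$, and
$MU_T^*(Y)\otimes_AS\cong H_T^*(Y)$.
\item[\rm(b)] If $H_T^*(Y)$ is free over $S$ and $E$ is complex oriented, then
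$E_T^*(Y)\cong MU_T^*(Y)\otimes_AA_E$ is free over $A_E$. If also $Z\subseteq Y$,
$H_T^*(Z)$ is free, and $H_T^*(Y)\to H_T^*(Z)$ is surjective, then
$E_T^*(Y)\to E_T^*(Z)$ is surjective on each step of the skeletal filtration.
\end{enumerate}
\end{lemma}

\begin{proof}
The Borel construction has finite type, so its Atiyah--Hirzebruch spectral
sequence for $MU$ starts with $H_T^*(Y)\otimes L$. The differentials take torsion
values and have odd degree, so they vanish under either hypothesis of (a). The
tower given by the skeleta is then Mittag-Leffler. Thus $M=MU_T^*(Y)$ is complete
and Hausdorff for the skeletal filtration, and $\gr M=H_T^*(Y)\otimes L$ as a
module over $\gr A=S\otimes L$.

We use the following consequence of successive approximation. A filtered map of
complete Hausdorff modules that is surjective on $\gr$ is surjective on each
filtration step, and $\gr$ of its kernel is the kernel on $\gr$. Let
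$P_\bullet\to H_T^*(Y)$ be the resolution. Lifting a basis of $P_0$ gives a
filtered map $F_0\to M$, with $F_0$ free, which induces
$P_0\otimes L\to\gr M$. Repeating this with the successive kernels gives a free
resolution $F_\bullet$ of $M$ with $\gr F_\bullet=P_\bullet\otimes L$. The Thom
map $A\to S$ sends an element of degree $s$ to its class in $\gr^s$. Therefore
$F_\bullet\otimes_AS=P_\bullet$, which proves (a).

In (b), the spectral sequence for $E$ starts with $H_T^*(Y)\otimes E^*$. It is
generated over $E^*$ by classes coming from $MU$, so it degenerates too. The
image of a basis of $MU_T^*(Y)$ is a basis on $\gr$, and hence is a basis of
$E_T^*(Y)$. The restriction to $Z$ is surjective on $\gr$, which gives the last
assertion.
\end{proof}

In the next two sections we work with the following class of spaces.

\begin{assumption}\label{as:free}
The space $X$ is a union of finite $T$-subcomplexes
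$X_1\subseteq X_2\subseteq\cdots$. Each $H_T^*(X_j)$ is a free $S$-module, and
each restriction $H_T^*(X_{j+1})\to H_T^*(X_j)$ is surjective.
\end{assumption}

This holds for every finite $X$ with $H_T^*(X)$ free. It also holds for any space
built by attaching a sequence of even-dimensional discs along equivariant maps,
with an arbitrary smooth action on each disc. Indeed,
$H_T^*(D^{2n},S^{2n-1})$ is free on one generator of degree $2n$, so all the long
exact sequences split. This includes the complexes of \cite[Theorem 3.4]{HHH04}.

\begin{lemma}\label{le:fixed}
If $X$ satisfies Assumption~\ref{as:free}, then so does $X^H=\bigcup X_j^H$ for
every subtorus $H$. Moreover, $H^*(X_j)$ and $H^*(X_j^T)$ are free abelian of the
same rank.
\end{lemma}

\begin{proof}
Let $Y$ be either $X_j$ or the pair $(X_{j+1},X_j)$. In both cases $H_T^*(Y)$ is
graded projective, hence free. Write $b_\F$ for the sum of the Betti numbers
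over a field $\F$. The Gysin sequences give $H^*(Y)=H_T^*(Y)/(x_1,\dots,x_r)$.
This group is free abelian, and its rank is $b_\Q(Y^T)$ by localization. For
every prime $p$ we have
\[
b_\Q(Y^T)\le b_\Q(Y^H)\le b_{\F_p}(Y^H)\le b_{\F_p}(Y)=b_\Q(Y^T).
\]
The first inequality is Borel's; it is an equality exactly when the rational
Serre spectral sequence of the Borel construction of $Y^H$ degenerates. The
third is Smith's, applied to a finite $p$-subgroup of $H$ large enough to have
the same fixed set as $H$. (See \cite[\S3.10]{AP} for these, and
\cite[Lemma 3.1]{Z} for a similar count.) All three must be equalities. So
$H^*(Y^H)$ is torsion-free, the spectral sequence degenerates over $\Z$ as well,
and $H_T^*(Y^H)$ is free.

Over the fraction field of $S$, localization identifies the connecting map
$H_T^*(X_j^H)\to H_T^{*+1}(X_{j+1}^H,X_j^H)$ with that of $(X_{j+1},X_j)$, which
is zero. Its target is free, so it is zero over $S$.
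\end{proof}

\section{The GKM theorem for generalized cohomology theories}\label{se:depth}

In this section we decide for which theories the GKM theorem needs no
hypothesis on the weights. It costs nothing more to treat the whole
Atiyah--Bredon sequence
\begin{equation}\label{eq:AB}
0\to E_T^*(X)\to E_T^*(X^{(0)})\to E_T^{*+1}(X^{(1)},X^{(0)})\to\cdots\to
E_T^{*+k-1}(X^{(k-1)},X^{(k-2)}).
\end{equation}
For $k=1$, exactness is injectivity of the restriction to the fixed points. For
$k=2$, it says that $E_T^*(X)\cong\I_E(X^{(1)})$. Under a freeness hypothesis,
exactness for all $k$ is due to Atiyah \cite[Lecture 7]{At} in equivariant
$K$-theory and to Bredon \cite{Br} in rational cohomology.

\begin{definition}
The {\em depth} of a complex oriented ring spectrum $E$ is the supremum of the
$k$ such that $[n](x_1),\dots,[n](x_k)$ is regular in $E^*[[x_1,\dots,x_k]]$ for
all $n\ge1$.
\end{definition}

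Adjoining a variable replaces a ring by a product of shifted copies of itself,
and so does not affect regularity. Hence, if $E$ has depth at least $k$, every
basic ideal of codimension at most $k$ is generated by a regular sequence.

When $E^*$ is even and Noetherian, the depth is $\inf_p\grade\cc_p$ by
Lemma~\ref{le:grade}. It is $0$ for $H\F_p$, $1$ for $H\Z$, and $2$ for
connective $K$-theory. It is infinite for $H\Q$, for periodic $K$-theory, and for
Morava $K$-theory at odd primes. The following fact goes back to Landweber
\cite{La}.

\begin{lemma}\label{le:MU}
The depth of $MU$ is infinite.
\end{lemma}

\begin{proof}
Fix $n$ and $k$. By \eqref{eq:window} and Lemma~\ref{le:grade}, the sequence is
regular over $\Z[a_1,\dots,a_N]$ for all large $N$. So each of its terms gives
a short exact sequence of towers indexed by $N$. The transition maps are
surjective, so these sequences remain exact in the inverse limit, which is the
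assertion for $L$.
\end{proof}

\begin{theorem}\label{th:depth}
For a ring spectrum $E$ and an integer $k\ge1$, the following are equivalent.
\begin{enumerate}
\item[\rm(a)] $E$ is complex orientable and has depth at least $k$.
\item[\rm(b)] The sequence \eqref{eq:AB} is exact for every torus $T$ and every
$X$ satisfying Assumption~\ref{as:free}.
\item[\rm(c)] The sequence \eqref{eq:AB} is exact for every torus $T$ and every
sphere $X=S^V$, where $V$ is a complex representation with $V^T=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $X^{(-1)}=\emptyset$, and write
\[
N^i(X)=E_T^*(X,X^{(i-1)}),\qquad C^i(X)=E_T^*(X^{(i)},X^{(i-1)}).
\]
Suppressing degree shifts, we have long exact sequences
\[
\cdots\to N^{i+1}\to N^i\xrightarrow{\ \rho_i\ }C^i
\xrightarrow{\ \delta_i\ }N^{i+1}\to\cdots .
\]
The maps in \eqref{eq:AB} are $\rho_0$ and the composites $\rho_{i+1}\delta_i$. We
use Atiyah's reformulation of exactness (see \cite[Lemma 4.1]{FP07}).

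\begin{claim}\label{cl:rho}
The sequence \eqref{eq:AB} is exact if and only if $\rho_0,\dots,\rho_{k-1}$ are
injective.
\end{claim}

\begin{proofofclaim}
The map $\rho_i$ is injective exactly when $\delta_i$ is surjective. Suppose that
$\rho_0,\dots,\rho_i$ are injective. Then the image of the map into $C^i$ is
$\ker\delta_i$, and $\delta_i$ is surjective. So exactness at $C^i$ is equivalent
to the injectivity of $\rho_{i+1}$.
\end{proofofclaim}

We first show that (a) implies (b). The induction runs over all spaces at once.

\begin{claim}\label{cl:ind}
Assume {\rm(a)}, and let $0\le i<k$. For every $X$ satisfying
Assumption~\ref{as:free} and every $j$, the module $N^i(X_j)$ has projective
dimension at most $i$, the map $N^i(X_{j+1})\to N^i(X_j)$ is surjective, and
$\rho_i$ is injective for $X_j$.
\end{claim}

\begin{proofofclaim}
The first assertion implies the third. Indeed, $N^{i+1}(X_j)$ is annihilated by
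a product of basic ideals of codimension $i+1\le k$. So
$\Hom(N^{i+1}(X_j),N^i(X_j))=0$ by Lemma~\ref{le:ext}(b).

For $i=0$, the first two assertions are Lemma~\ref{le:lift}(b). Suppose that
the claim holds for $i$. We then have short exact sequences
\[
0\to N^i(X_j)\to C^i(X_j)\to N^{i+1}(X_j)\to0.
\]
An orbit of dimension $i$ is fixed by exactly one subtorus of codimension $i$.
By excision,
\[
C^i(X_j)=\bigoplus_HN^i(X_j^H),
\]
where $H$ runs over these subtori, and only finitely many terms are non-zero.
By Lemma~\ref{le:fixed}, the inductive hypothesis applies to each $X^H$. So
$C^i(X_j)$ has projective dimension at most $i$, and
$C^i(X_{j+1})\to C^i(X_j)$ is surjective. The short exact sequences now give the
first two assertions for $i+1$.
\end{proofofclaim}

The transition maps are surjective, so the Milnor sequence gives
$N^i(X)=\varprojlim N^i(X_j)$ for $i<k$. Hence $\rho_i$ is injective for $X$, and
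(b) follows. Since $S^V$ has two cells, both even, (b) implies (c).

Now assume (c). Let $T=S^1$, with standard representation $U$. The restriction
$\tilde E_T^*(S^{U\oplus U})\to\tilde E_T^*(S^0)$ is injective, and therefore so
is $\tilde E_T^*(S^{U\oplus U})\to\tilde E_T^*(S^U)$. The cofibre sequence
\[
T_+\wedge S^U\to S^U\to S^{U\oplus U}
\]
then shows that $\tilde E_T^*(S^U)\to\tilde E^*(S^2)$ is surjective. A preimage
of the generator is a Thom class for the universal line bundle. So $E$ is
complex orientable.

Fix $n$. We prove by induction on $m\le k$ that $[n](x_1),\dots,[n](x_m)$ is
regular. Let $T=(S^1)^m$, and let $V$ have weights $n\chi_1,\dots,n\chi_m$. For
$I\subseteq\{1,\dots,m\}$, put $H_I=\bigcap_{i\in I}\ker(n\chi_i)$, and let $H$
be the smallest of these groups. The inductive hypothesis and the Gysin
sequences give
\[
E^*(BH_I)=A_E/([n](x_i):i\in I)\qquad\text{for }|I|<m.
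\]
The space $V$ is the disjoint union of the open equivariant cells
$T/H_I\times(0,\infty)^I$. It follows that $C^{m-1}(S^V)$ is generated over $A_E$
by classes pulled back from the orbit space. Also $N^m(S^V)=E^{*-m}(BH)$, and
the classes in it that come from the orbit space form $E^*\cdot1$. The map
$\delta_{m-1}$ commutes with these pullbacks, and it is surjective by
Claim~\ref{cl:rho}. Therefore $A_E\to E^*(BH)$ is surjective. By the Gysin
sequence of $H\subset H_{\{1,\dots,m-1\}}$, this means that $[n](x_m)$ is
injective on $A_E/([n](x_1),\dots,[n](x_{m-1}))$. This proves (a).
\end{proof}

Theories of small depth are still determined by the 1-stratum, because we can
compute in cobordism first.

\begin{corollary}\label{co:base}
If $X$ satisfies Assumption~\ref{as:free} and $E$ is any complex oriented ring
spectrum, then there is an isomorphism of $A_E$-algebras
\[
E_T^*(X)\cong\varprojlim_j\ \I_{MU}(X_j^{(1)})\otimes_AA_E.
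\]
The right-hand side depends only on $X^{(1)}$.
\end{corollary}

\begin{proof}
Theorem~\ref{th:depth} and Lemma~\ref{le:MU} give
$MU_T^*(X_j)\cong\I_{MU}(X_j^{(1)})$. Now apply Lemma~\ref{le:lift}(b) and the
Milnor sequence. The $X_j^{(1)}$ are cofinal among the finite subcomplexes of
$X^{(1)}$, which gives the last statement.
\end{proof}

To make these results combinatorial, we need a graph.

\begin{assumption}\label{as:graph}
The set $X^T$ is discrete. The 1-stratum is equivariantly homotopy equivalent,
relative to $X^T$, to a union of 2-spheres glued to $X^T$ at their poles, each
rotated with a non-zero weight.
\end{assumption}

This holds for a complex of linear cells whenever the weights of each cell are
non-zero and pairwise non-collinear, whatever the gluing maps. The 1-stratum of
such a cell is the union of its coordinate discs. The boundary of one of these
discs is a single orbit, so it is sent into an open coordinate disc of an
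earlier cell, or to the centre of such a cell. Contracting radially, we may
deform this map equivariantly to the constant map at the centre.

Let $\Gamma$ be the resulting graph. For $E$ complex oriented, we have
\begin{equation}\label{eq:graph}
\I_E(X^{(1)})=\Big\{(F_v)\in\prod_{v}A_E\ :\ e(\alpha_e)\text{ divides }F_v-F_w
\text{ for each edge }e=(v,w)\Big\}.
\end{equation}
Indeed, the connecting map of $(X^{(1)},X^T)$ sends $(F_v)$ to the restrictions
of the $F_v-F_w$ to $B(\ker\alpha_e)$, and the Gysin sequence identifies the
kernel. Thus, under Assumptions~\ref{as:free} and~\ref{as:graph}, the ring
\eqref{eq:graph} is $E_T^*(X)$ whenever $E$ has depth at least two. For linear
cells with non-collinear weights, the cases of $K$-theory and cobordism, and the
change of coefficients in Corollary~\ref{co:base}, are essentially contained in
\cite[Theorem 3.1, Proposition 4.2 and \S5]{HHH05}.

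\begin{remark}
The 1-stratum also determines the Steenrod operations. Let $X$ and $X'$ be
finite, with free equivariant cohomology and equivalent 1-strata. The
isomorphism $MU_T^*(X)\cong MU_T^*(X')$ is induced by an equivalence of the fixed
sets, so it commutes with stable operations. The Thom map
$\mu:MU\to H\F_p$ is surjective on the cohomology of the spectrum $MU$. So for
each Steenrod operation $\theta$ there is a stable operation $\tilde\theta$ with
$\mu\tilde\theta=\theta\mu$. As $MU_T^*(X)$ maps onto $H_T^*(X;\F_p)$ and
$H^*(X;\F_p)$, the induced isomorphisms of these rings commute with $\theta$. By
Wu's formula, the graph of a closed orientable GKM manifold with
$H^{\rm odd}(X;\Z)=0$ therefore determines its Stiefel--Whitney classes. For
relatively prime weights this was proved in \cite{GKZ}.
\end{remark}

\section{The GKM theorem over the integers}\label{se:lead}

For integral cohomology, cobordism can be replaced by $K$-theory, which gives a
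more explicit answer. Recall that our $K_T^*$ is the $K$-theory of the Borel
construction. So $K_T^0(pt)=\Z[[x_1,\dots,x_r]]$, with $x_i=e^{\chi_i}-1$.

We say that a $K$-theory class $\xi$ {\em begins with} a rational cohomology
class $f$ of degree $s$ if $\ch(\xi)=f+(\text{terms of degree}>s)$. For example,
a power series begins with its lowest homogeneous part, evaluated at
$\chi_1,\dots,\chi_r$. Let $\cL^s(Z)\subseteq H_T^s(Z^T;\Q)$ consist of the
classes with which some element of $\I_K(Z)$ begins.

\begin{lemma}\label{le:forms}
Let $J\subseteq K_T^0(pt)$ be a basic ideal of codimension two, and let $\pp$ be a
prime ideal of $S$ of height one. Then some element of $J$ begins with a class
in $S\setminus\pp$.
\end{lemma}

\begin{proof}
The ideal $J$ is generated by $(1+x_1)^n-1$ and $(1+x_2)^n-1$, which begin with
$n\chi_1$ and $n\chi_2$. If both of these lie in $\pp$, then $\pp=(p)$ for a
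prime number $p$. In that case, let $J_0$ be the ideal of $\Z[x_1,x_2]$ with the
same two generators, and let $I=(x_1,x_2)$. The group $\Z[x_1,x_2]/J_0$ is free
of rank $n^2$. So its subquotient $(I^d+J_0)/(I^{d+1}+J_0)$ can be generated by
$n^2$ elements. This subquotient is the group of forms of degree $d$, which has
rank $d+1$, modulo the leading forms of that degree of elements of $J_0$. For
$d=n^2$, these leading forms cannot all be divisible by $p$.
\end{proof}

\begin{theorem}\label{th:lead}
Suppose that $X$ satisfies Assumption~\ref{as:free}, or that $X$ is finite and
$H_T^*(X)$ is a reflexive $S$-module. Then restriction to the fixed points is an
isomorphism of rings
\[
H_T^*(X;\Z)\cong\cL^*(X^{(1)}).
\]
In particular, \eqref{eq:lead} holds if $X$ also satisfies
Assumption~\ref{as:graph}.
\end{theorem}

\begin{proof}
Suppose first that $X$ is finite and $M=H_T^*(X)$ is reflexive. Then $M$ is
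torsion-free over $S$, and localization gives inclusions
\[
M\subseteq H_T^*(X;\Q)\subseteq H_T^*(X^T;\Q)\subseteq
M\otimes_S\operatorname{Frac}S.
\]
As $M$ has no $\Z$-torsion, the Atiyah--Hirzebruch spectral sequence for
$K_T^*(X)$ degenerates. On associated graded groups, the Chern character is the
inclusion $M\subseteq H_T^*(X;\Q)$. So the classes with which elements of
$K_T^*(X)$ begin are exactly the homogeneous elements of $M$, as in
\cite[\S2]{AH}. By the second inclusion above, this remains true after
restriction to $X^T$. In particular, $M\subseteq\cL^*(X^{(1)})$.

Conversely, let $\xi\in K_T^*(X^{(1)})$ restrict to a class that begins with $f$.
By Lemma~\ref{le:ann}, a product $J_1\cdots J_t$ of basic ideals of codimension
two annihilates $K_T^*(X,X^{(1)})$. Fix a prime $\pp\subset S$ of height one. By
Lemma~\ref{le:forms}, there are $c_i\in J_i$ that begin with classes
$g_i\notin\pp$. The class $c_1\cdots c_t\xi$ extends to $X$, and its restriction
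to $X^T$ begins with $g_1\cdots g_tf$. Hence $g_1\cdots g_tf\in M$, so
$f\in M_\pp$. A reflexive $S$-module is the intersection of its localizations
at the primes of height one. Therefore $f\in M$.

Now let $X$ satisfy Assumption~\ref{as:free}. Then $H_T^*(X)=\varprojlim
H_T^*(X_j)$, and this injects into $H_T^*(X^T;\Q)$. An element of
$\cL^*(X^{(1)})$ restricts to a compatible family of elements of the groups
$\cL^*(X_j^{(1)})=H_T^*(X_j)$, so it comes from $H_T^*(X)$. Conversely, given
$h\in H_T^s(X)$, choose $\eta_j\in K_T^s(X_j)$ beginning with $h|_{X_j}$. The
difference $\eta_{j+1}|_{X_j}-\eta_j$ has filtration greater than $s$, and by
Lemma~\ref{le:lift}(b) it lifts to such a class on $X_{j+1}$. So we may take the
$\eta_j$ to be compatible. They come from a class on $X$ that begins with $h$,
and hence $h\in\cL^s(X^{(1)})$.

The last statement follows from \eqref{eq:graph}.
\end{proof}

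\begin{remark}
Reflexivity is the condition that Allday, Franz and Puppe \cite{AFP} showed to be
necessary and sufficient for the Chang--Skjelbred lemma over $\Q$. If $\Gamma$
is finite, the $F_v$ in \eqref{eq:lead} may be taken in the representation ring
$\Z[\Lambda]$, since completion is exact on finitely generated modules. They
are then virtual characters of $T$ such that $F_v$ and $F_w$ agree on the whole
subgroup $\ker\alpha_e$, and the $f_v$ are their leading Taylor terms at the
identity.
\end{remark}

\section{The GKM theorem in the presence of torsion}\label{se:torsion}

We now drop all assumptions of freeness. In their place we impose the following
condition, in which $q$ is a prime power.

\begin{assumption}\label{as:count}
The space $X$ is finite, and $|H^*(X;\Z/q)|\le|H^*(X^T;\Z/q)|$.
\end{assumption}

The proof of Lemma~\ref{le:CM} shows that the opposite inequality always holds.
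By Lemma~\ref{le:fixed}, Assumption~\ref{as:count} holds for all $q$ if $X$ is
finite and $H_T^*(X)$ is free. It also holds for all $q$ if $X$ is a compact
Hamiltonian $T$-manifold. In that case a generic component of the moment map is
a Morse--Bott function with critical set $X^T$ and complex negative bundles
\cite{Fr}, and the assumption is the Morse inequality.

We will approximate ordinary cohomology by a quotient of $MU$ that agrees with
it in a large range of degrees, but keeps enough of the formal group law to have
depth two at the relevant primes. The idea of passing to high chromatic height
and then returning to ordinary cohomology is taken from work on splitting,
formality and Kirwan surjectivity \cite{AMS,BP,PT}.

\begin{definition}
A {\em window} for a finite $T$-space $X$ is a finite set $\J$ of integers
greater than $\dim X$ with the following property. For each prime $p$ that
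divides $|\pi_0(H)|$ for some stabilizer $H$ in $X$, the set $\J$ contains at
least two numbers of the form $p^h-1$.
\end{definition}

For any finite set $\J$ of positive integers, put
\[
W_\Z=MU/(a_j:j\notin\J),\qquad W_{\Z/q}=W_\Z/q.
\]
Let $R$ be $\Z$ or $\Z/q$, and write $W=W_R$, so that $W^*=R[a_j:j\in\J]$. For
$\J=\emptyset$ we get $W=HR$. A quotient of $MU$ by a regular sequence admits the
structure of an associative $MU$-algebra \cite{St}, \cite[\S3]{An}, and we fix
one. It need not be commutative. However, $A$ acts centrally on $W_T^*(X)$, through the
commutative Noetherian quotient $A_W=W^*[[x_1,\dots,x_r]]$. The truncation
$W\to HR$ is multiplicative.

For a finite pair $(Y,Z)$, the $A_W$-module $W_T^*(Y,Z)$ is finitely generated.
For an orbit this follows from the Gysin sequences, and in general by induction
on the cells. If $\J$ is a window for $X$, then $W^s(X)=H^s(X;R)$ for $s\ge0$,
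because of the gap in the homotopy groups of $W$. The Atiyah--Hirzebruch
spectral sequence then gives
\begin{equation}\label{eq:gap}
W^*(X)\cong H^*(X;R)\otimes_RW^*,\qquad
W_T^*(X^T)\cong H^*(X^T;R)\otimes_RA_W.
\end{equation}
By \eqref{eq:window} and Lemma~\ref{le:grade}, the basic ideals of codimension
one and two that Lemma~\ref{le:ann} produces for $X$ are generated by regular
sequences in $A_W$.

Let $q$ be a power of $p$ and $R=\Z/q$. Then $A_W$ has a unique maximal
homogeneous ideal, and the $x_i$ and $a_j$ form a regular system of parameters.
A finitely generated graded module is {\em maximal Cohen--Macaulay} if this
sequence is regular on it. Such a module has no associated prime other than
$(p)$, and every homogeneous regular sequence of non-units in $A_W$ is regular
on it \cite[\S\S1.5, 2.1]{BH}. The next lemma is the main step.

\begin{lemma}\label{le:CM}
Let $R=\Z/q$. If $X$ satisfies Assumption~\ref{as:count} and $\J$ is a window
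for $X$, then $W_T^*(X)$ is a maximal Cohen--Macaulay $A_W$-module.
\end{lemma}

\begin{proof}
Let $T_i\subseteq T$ be the product of the first $i$ circle factors, and put
\[
A_i=W^*[[x_1,\dots,x_i]],\qquad M_i=W_{T_i}^*(X).
\]
For a finitely generated $A_i$-module $M$, let $\lambda_i(M)$ be the length of
its localization at the minimal prime $(p)$, and let $M[x_i]$ be the kernel of
$x_i$. Then
\begin{equation}\label{eq:herbrand}
\lambda_{i-1}(M/x_iM)-\lambda_{i-1}(M[x_i])=\lambda_i(M).
\end{equation}
To see this, note that both sides are additive in $M$, so we may assume $pM=0$.
After localizing at $(p,x_i)$, we then have a module over a discrete valuation
ring with uniformizer $x_i$, where the formula is clear.

The Gysin sequence gives
\begin{equation}\label{eq:gysin}
0\to M_i/x_iM_i\to M_{i-1}\to M_i[x_i]\to0.
\end{equation}
So each $M_i$ is finitely generated, and
$\lambda_{i-1}(M_{i-1})=\lambda_i(M_i)+2\lambda_{i-1}(M_i[x_i])$. By
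\eqref{eq:gap}, $\lambda_0(M_0)$ is the length of $H^*(X;R)$. By
Lemma~\ref{le:ann}, $W_T^*(X,X^T)$ is annihilated by a non-zero-divisor, so it
vanishes after localization at $(p)$. Hence $\lambda_r(M_r)$ is the length of
$H^*(X^T;R)$, again by \eqref{eq:gap}. Assumption~\ref{as:count} now forces
\[
\lambda_{i-1}(M_i[x_i])=0\qquad(1\le i\le r).
\]

We show by induction that $M_i$ is maximal Cohen--Macaulay over $A_i$. For $i=0$
this follows from \eqref{eq:gap}. Assume it for $i-1$, and let $Q\subseteq M_i$ be
the submodule of elements killed by a power of $x_i$. We have $\lambda_i(Q)=0$
and $Q[x_i]=M_i[x_i]$, so $\lambda_{i-1}(Q/x_iQ)=0$ by \eqref{eq:herbrand}. Since
$x_i$ is injective on $M_i/Q$, the module $Q/x_iQ$ embeds in $M_i/x_iM_i$, and
hence in $M_{i-1}$. But $(p)$ is the only possible associated prime of
$M_{i-1}$. Therefore $Q=x_iQ$. A fixed power of $x_i$ kills $Q$, so $Q=0$. Thus
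$x_i$ is injective on $M_i$, with cokernel $M_{i-1}$ by \eqref{eq:gysin}. This
completes the induction.
\end{proof}

\begin{theorem}\label{th:torsion}
Let $R=\Z/q$ and suppose that $X$ satisfies Assumption~\ref{as:count} for $q$, or
let $R=\Z$ and suppose that $X$ satisfies it for all $q$. Let $\J$ be a window
for $X$. Then restriction to the fixed points gives
$W_T^*(X)\cong\I_W(X^{(1)})$, and there is an isomorphism of
$H_T^*(pt;R)$-algebras
\[
H_T^*(X;R)\cong\I_W(X^{(1)})\big/(a_j:j\in\J)\,\I_W(X^{(1)}).
\]
Moreover, $H^*(X;R)\cong H_T^*(X;R)/(x_1,\dots,x_r)$.
\end{theorem}

\begin{proof}
We use the notation $N^i$, $C^i$, $\rho_i$ of Section~\ref{se:depth}, for the
theory $W$. Suppose first that $R=\Z/q$. By Lemma~\ref{le:CM} and
\eqref{eq:gap}, both $N^0$ and $C^0$ are maximal Cohen--Macaulay. So
Lemmas~\ref{le:ann} and~\ref{le:ext}(a) give
\[
\Hom(N^1,N^0)=0,\qquad\Hom(N^2,C^0)=0,\qquad\Ext^1(N^2,N^0)=0.
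\]
By the first equality, $0\to N^0\to C^0\to N^1\to0$ is exact. The other two then
give $\Hom(N^2,N^1)=0$. Thus $\rho_0$ and $\rho_1$ are injective, and
$W_T^*(X)\cong\I_W(X^{(1)})$ by Claim~\ref{cl:rho}.

Now remove the elements $j$ of $\J$ one at a time. Each step replaces the
current spectrum by the cofibre of multiplication by $a_j$, and the last
spectrum is $HR$. The $a_j$ form a regular sequence on $W_T^*(X)$. So, by
induction, $a_j$ acts injectively on the equivariant cohomology of $X$ at its
step, and the next theory gives the cokernel. Hence
$H_T^*(X;R)=W_T^*(X)/(a_j:j\in\J)$. The $x_i$ form a regular sequence on this
quotient, and the Gysin sequences give the last assertion.

To pass to $R=\Z$, we use the following observation, valid for any finite set
$\J$.

\begin{claim}\label{cl:krull}
Let $(Y,Z)$ be a finite pair. A class in $(W_\Z)_T^*(Y,Z)$ that maps to zero in
$(W_{\Z/q})_T^*(Y,Z)$ for every prime power $q$ is zero.
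\end{claim}

\begin{proofofclaim}
Such a class is divisible by every $q$, in a finitely generated graded module
over $A_{W_\Z}$. Every maximal homogeneous ideal of this ring is generated by
the $x_i$, the $a_j$ and a prime number. By Krull's intersection theorem, the
class vanishes in the localization at each of these ideals. Its annihilator,
being homogeneous, is therefore the unit ideal.
\end{proofofclaim}

The maps $N^1\to N^0$ and $N^2\to N^1$ vanish for every $W_{\Z/q}$. By naturality
and the claim, they vanish for $W_\Z$. Likewise, at each of the steps above, a
class killed by $a_j$ reduces to zero for every $q$, and so is zero. The same
reasoning shows that $x_i$ is injective on $H_{T_i}^*(X)$. The three assertions
now follow as before.
\end{proof}

\begin{corollary}\label{co:allR}
Let $X$ and $X'$ satisfy Assumption~\ref{as:count} for all $q$; for example, let
them be compact Hamiltonian $T$-manifolds. Let $R$ be any commutative ring. Every
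equivariant map $f:X^{(1)}\to X'^{(1)}$ induces a homomorphism of graded
$H_T^*(pt;R)$-algebras
\[
H_T^*(X';R)\to H_T^*(X;R).
\]
It depends only on the equivariant homotopy class of $f$, and the construction
respects identities and composition. In particular, the 1-stratum determines the
algebra $H_T^*(X;R)$.
\end{corollary}

\begin{proof}
Choose a common window for $X$ and $X'$. For a finitely generated abelian group
$G$, let $\mathbb SG$ be a Moore spectrum with cells in dimensions $0$ and $1$,
and put $W_G=W_\Z\wedge\mathbb SG$. This is a finite wedge of spectra $W_\Z$ and
$W_{\Z/q}$. So Theorem~\ref{th:torsion} identifies $H_T^*(X;G)$ with
$\I_{W_G}(X^{(1)})/(a_j)$, and $f$ induces a map
$f_G:H_T^*(X';G)\to H_T^*(X;G)$. Enlarging the window does not change $f_G$,
since the quotient map between the two spectra commutes with their truncations
to $HG$. The union of two windows is a window. Hence $f_G$ is canonical and
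functorial.

Let $G\otimes G'\to G''$ be a homomorphism. The corresponding map
$\mathbb SG\wedge\mathbb SG'\to HG''$ lifts to $W_{G''}$, because its source has
dimension two and $\pi_1W_{G''}=0$. Using the product of $W_\Z$, we obtain a
pairing $W_G\wedge W_{G'}\to W_{G''}$ that covers the pairing of
Eilenberg--MacLane spectra. So the maps $f_G$ respect cup products with
coefficients in any pairing. In particular, they are natural in $G$. Finally,
take the direct limit over the finitely generated subgroups $G$ of $R$. This
computes $H_T^*(-;R)$, as the Borel constructions have finite type.
\end{proof}

\begin{remark}
For a field of characteristic $p$, extension of scalars shows that the single
equality $\dim H^*(X;\F_p)=\dim H^*(X^T;\F_p)$ is enough. For Hamiltonian
manifolds, the last assertion of Theorem~\ref{th:torsion} is the integral
equivariant formality proved in \cite{BP}; see also \cite{PT}.
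\end{remark}

Over $\Q$, the most common source of freeness is the vanishing of odd
cohomology. Over $\Z$ this vanishing allows torsion in even degrees, and it
does not imply Assumption~\ref{as:count}. One more stratum is then enough.

\begin{theorem}\label{th:two}
Let $X$ be finite, with $H^{\rm odd}(X;\Z)=0$. Let
$\tau\subseteq MU_T^*(X^{(2)})$ be the ideal of classes that are annihilated by
some product of basic ideals of codimension three. Then there are isomorphisms
of algebras
\[
MU_T^*(X)\cong MU_T^*(X^{(2)})/\tau,\qquad
H_T^*(X;\Z)\cong\big(MU_T^*(X^{(2)})/\tau\big)\otimes_AS.
\]
\end{theorem}

\begin{proof}
The Serre spectral sequence degenerates for reasons of parity. So $H_T^*(X)$ is
even, and has a finite filtration with quotients $S\otimes H^s(X)$. It therefore
has a free resolution of length one. By Lemma~\ref{le:lift}(a), so does
$M=MU_T^*(X)$, and $M\otimes_AS=H_T^*(X)$.

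Put $N=MU_T^*(X,X^{(2)})$. By Lemmas~\ref{le:ann}, \ref{le:MU}
and~\ref{le:ext}(b), we have $\Hom(N,M)=\Ext^1(N,M)=0$. So the long exact
sequence of the pair splits, and $MU_T^*(X^{(2)})=M\oplus N'$, where $N'$ is a
shift of $N$. Clearly $N'\subseteq\tau$. Lemma~\ref{le:ext}(b), applied to cyclic
submodules of $\tau$, also gives $M\cap\tau=0$. Hence $\tau=N'$, and the theorem
follows.
\end{proof}

\section{Examples and counterexamples}\label{se:examples}

\subsection{Infinite projective space}

Let $T^2$ act on $\C P^\infty$, with coordinates indexed by $i\in\Z$, through the
weights $\lambda_i=i\chi_1+i^2\chi_2$. An action of this kind is mentioned in
\cite[\S5.4]{HHH04} as one to which the main theorem there applies over $\Q$ but
not over $\Z$. The graph is complete, with edge weights
\[
\lambda_i-\lambda_j=(i-j)(\chi_1+(i+j)\chi_2).
\]
Formula \eqref{eq:GKM} does fail over $\Z$. The values
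$g_i=\lambda_i(\lambda_i-\lambda_1)$ are all divisible by $2$, so the family
$g_i^2/2$ satisfies the conditions in \eqref{eq:GKM}. But it does not lie in
$H_T^*(\C P^\infty)=S[\lambda]$, since as a polynomial in $\lambda$ it has leading
coefficient $1/2$. On the other hand, the weights of each cell are pairwise
non-collinear. So Assumptions~\ref{as:free} and~\ref{as:graph} hold, and
\eqref{eq:lead} gives the correct ring.

\subsection{Spaces with even cohomology}

The 2-stratum in Theorem~\ref{th:two} cannot be replaced by the 1-stratum. Let
$T=T^2$, and write $S^\alpha$ for the 2-sphere with weight $\alpha$. Let $Y$ be
the suspension of the mapping cone of $S^{\chi_1}\to S^{p\chi_1}$,
$z\mapsto z^p$, and put $X=Y\wedge S^{\chi_2}$. The reduced cohomology of $Y$ is
$\Z/p$ in degree $4$, and that of $X$ is $\Z/p$ in degree $6$.

The map $z\mapsto z^p$ is a bijection on fixed points, so $Y^T$ is contractible.
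Since
\[
X^{(1)}=Y\cup_{Y^T}(Y^T\wedge S^{\chi_2}),
\]
the inclusion $Y\subseteq X^{(1)}$ is an equivariant homotopy equivalence. Thus
$X$ and $X^{(1)}$ both have vanishing odd integral cohomology, and they have the
same 1-stratum. Their ordinary and equivariant cohomology groups differ in
degree $4$.

\subsection{Other notions of formality}

Let $r\ge2$. Assumption~\ref{as:count} cannot be replaced by freeness over
$\F_p$. The orbit $T/T[p]$ has equivariant cohomology $H^*(BT[p];\F_p)$, which
is non-zero and free over $H_T^*(pt;\F_p)$. Yet its strata below the top one are
empty.

Nor is it enough, over $\Z$, that $H_T^*(X)\to H^*(X)$ be surjective, which is
the hypothesis used in \cite{FP07} for connected stabilizers. Let
\[
X=(T/T[p])_+\wedge(S^2\cup_pe^3),
\]
with the trivial action on the second factor. In reduced cohomology, the map in
question is a shift of $H^*(BT[p];\F_p)\to H^*(T/T[p];\F_p)$. This is surjective,
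since it is an isomorphism in degree one and the target is generated in that
degree. However, $X^{(r-1)}$ is a point, while $X$ has non-zero reduced
cohomology. So under this hypothesis no stratum below the top one determines
the cohomology.

\end{document}
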